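\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\fg{\mathfrak g}
\def\fh{\mathfrak h}
\def\fm{\mathfrak m}
\def\ft{\mathfrak t}
\def\fn{\mathfrak n}
\def\cL{{\cal L}}
\def\tr{{\rm tr}}

\begin{document}

\begin{center}
{\Large\bf Energy conditions in string cosmology based on\\[2mm] gauged WZW models at finite level}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the energy conditions of bosonic gauged Wess-Zumino-Witten backgrounds to all orders in $1/k$. For the $[SL(2,R)/SO(1,1)]_k\times{\bf R}^2$ cosmology, Lee and Nam argued that a tachyon dominates at early times and violates the null energy condition (NEC). We show that no tachyon can support this metric, and we find in closed form a scalar and an electric field which do. The NEC holds at all times and all levels. We then express the exact curvature of an arbitrary coset $G/H$ as a quadratic form, which gives an algebraic sufficient condition for the NEC. For Lorentzian reductive cosets with vector gauging and large finite level we obtain a classification. The NEC holds if and only if $H$ is trivial, or is one dimensional and boosts at least as fast as it rotates. Finally, the Nappi-Witten universe violates the NEC at every finite level and every mixing angle.
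\end{abstract}

\section{Introduction}

Whether string theory can avoid the big bang is closely tied to the energy conditions which enter the singularity theorems \cite{he}. The weakest of the pointwise conditions is the null energy condition (NEC). It has to fail both for a graceful exit from pre-big bang inflation \cite{bm} and for a traversable wormhole \cite{mty}. It is therefore important to know whether classical string backgrounds obey it.

One way to approach this question is the $\alpha'$ expansion. Parikh and van der Schaar \cite{ps} derived the Einstein frame NEC from the worldsheet at leading order, and left the higher orders open. Energy conditions have also been examined for particular stringy black holes \cite{kar}, in the presence of $\alpha'$ corrections \cite{gmqs,qbf}, and for time dependent compactifications \cite{faruk}. The other way is to use gauged Wess-Zumino-Witten (WZW) models, whose metric and dilaton are known to all orders \cite{dvv,bs1,sf,ts1}. Besides the two dimensional black hole \cite{witten}, these include the expanding universe of Kounnas and L\"ust \cite{kl,lust} and the closed universe of Nappi and Witten \cite{nw,bs2}.

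The work closest to ours is that of Lee and Nam \cite{ln}. They took the Kounnas-L\"ust model at finite level $k$, added a tachyon ${\cal T}$ to the effective action, and studied its equation at early and late times. They found $\dot{\cal T}^2\sim 1/t^2$ near $t=0$ and concluded that the NEC is violated there. They also proposed extending the analysis to the Nappi-Witten model and to other cosets.

In this paper we solve their problem exactly and carry out both extensions. For the Kounnas-L\"ust model the conclusion is reversed: the source is bounded and obeys the NEC. This is an instance of a general theorem, by which the NEC holds to all orders whenever the coset stress tensor, viewed as a quadratic form in the currents, has only one negative direction. A finite level can nevertheless violate the NEC, and the cause is the gauging of rotations. We determine exactly which vector gauged reductive cosets do so at large finite level. To our knowledge, no all order result of this kind has been given for a general class of cosets.

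Our main tool is the $\Gamma_2$ calculus of Bakry and \'Emery \cite{be}. The positivity argument is a Lorentzian relative of the behavior of weighted Ricci curvature under Riemannian submersions \cite{lott}. Throughout, the exact background means the one read off from the Virasoro zero modes, which is the one used in Ref.~\cite{ln}.

The paper is arranged as follows. Section 2 recalls the exact coset background and its semiclassical limit. In section 3 we find the matter of the Kounnas-L\"ust model at finite $k$. Section 4 proves the general sufficient condition and section 5 gives the classification. Section 6 treats the Nappi-Witten model, and section 7 contains our conclusions.

\section{Coset backgrounds and the $k\to\infty$ case}

We first recall the construction of Refs.~\cite{dvv,bs1,ts1}, with $\alpha'=2$. Let $\fg$ and $\fh$ be the Lie algebras of $G$ and $H$, both reductive. The levels define an invariant form $\kappa$ on $\fg$. In the two dimensional representation, $\kappa=-k\,\tr$ for $SU(2)$ and for the cosmological $SL(2,R)$ model, while $\kappa=+k\,\tr$ for the black hole. Thus $k>0$ in each case. A gauging is a pair of embeddings of $\fh$ in $\fg$ which induce the same form $\kappa|_\fh$. For vector gauging they coincide. The shifted levels are
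\be
\eta=\kappa-\tfrac12K_\fg ,\qquad \mu=\kappa|_\fh-\tfrac12K_\fh ,
\label{shift}
\ee
where $K$ is the Killing form. We assume that $\eta$ and $\mu$ are nondegenerate, and write their inverses with upper indices.

Let $L_X$ and $R_X$ be the derivatives along $ge^{sX}$ and $e^{sX}g$. Every $L$ commutes with every $R$. Indices $A,B,\dots$ refer to $\fg$. The fields $L_a$ and $R_a$ represent a basis of $\fh$ under the first and second embedding. Functions on spacetime are the functions on $G$ with $(L_a-R_a)f=0$. We work locally, where the fields $L_a-R_a$ are independent, so spacetime has dimension $D=\dim G-\dim H$. We take $D\ge3$.

On such functions the sum of the Virasoro zero modes is $-\cL$, where
\be
\cL=\eta^{AB}L_AL_B-\mu^{ab}L_aL_b\equiv M_L^{AB}L_AL_B .
\label{LL}
\ee
The left and right Casimir operators of $G$ agree, and $L_aL_bf=R_bR_af$ by gauge invariance. Hence we also have
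\be
\cL f=(\eta^{AB}R_AR_B-\mu^{ab}R_aR_b)f\equiv M_R^{AB}R_AR_Bf .
\label{RR}
\ee
Here $M_L$ and $M_R$ are constant symmetric matrices. The exact string frame metric and dilaton are defined by
\be
\cL f=e^{\phi}\nabla^\mu\left(e^{-\phi}\nabla_\mu f\right).
\label{def}
\ee
Since $\cL$ has divergence form in the Haar measure, the density $w=e^{-\phi}\sqrt{|\det g_{\mu\nu}|}$ is the Haar form contracted with the fields $L_a-R_a$. Up to a constant it is independent of the level.

The Einstein frame metric is $g^E_{\mu\nu}=e^{-2\phi/(D-2)}g_{\mu\nu}$, and its Einstein tensor is the total energy momentum tensor. The conformal transformation gives
\be
R^E_{\mu\nu}=S_{\mu\nu}+\frac{\partial_\mu\phi\,\partial_\nu\phi}{D-2}+({\rm scalar})\,g_{\mu\nu},
\qquad S_{\mu\nu}\equiv R_{\mu\nu}+\nabla_\mu\nabla_\nu\phi .
\label{RE}
\ee
At a point where the metric is Lorentzian, the NEC therefore reads
\be
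R^E(v,v)=S(v,v)+\frac{(v\cdot\partial\phi)^2}{D-2}\ \ge 0\qquad\hbox{for all null }v .
\label{NEC}
\ee

For $k\to\infty$ the one loop equations \cite{cfmp} equate $S_{\mu\nu}$ to the square of the torsion, which is nonnegative on null vectors, and the NEC follows. For example, after a constant rescaling the Kounnas-L\"ust solution is
\be
ds^2=-dt^2+\tanh^2t\,dx_1^2+dx_2^2+dx_3^2,\qquad e^{-\phi}=\cosh^2t .
\label{KL}
\ee
It solves the equations of $\int\sqrt{-g}\,e^{-\phi}[R+(\nabla\phi)^2-4]$. It obeys the NEC and violates the strong energy condition, with $\rho+3p=-4/\cosh^4t$ \cite{kl}.

At finite level we must compute $S_{\mu\nu}$. We will use three times a formula for metrics
\[
ds^2=dz^i dz_i+\gamma_{IJ}(z)\,dx^Idx^J ,
\]
where $z^i$ are Cartesian coordinates on a Minkowski space and $\gamma_{IJ}$ is positive. The mixed components of the Ricci tensor vanish, and the others are
\begin{align*}
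R_{ij}&=-\partial_i\partial_j\ln\sqrt{\det\gamma}-\tfrac14\tr(\gamma^{-1}\partial_i\gamma\,\gamma^{-1}\partial_j\gamma),\\
R^I{}_J&=-\frac{1}{2\sqrt{\det\gamma}}\,\partial^i\big(\sqrt{\det\gamma}\,\gamma^{IK}\partial_i\gamma_{KJ}\big).
\end{align*}
Adding $\nabla\nabla\phi$, with $\phi=\ln\sqrt{\det\gamma}-\ln w$, gives $S_{iJ}=0$ and
\be
\begin{aligned}
S_{ij}&=-\partial_i\partial_j\ln w-\tfrac14\tr(\gamma^{-1}\partial_i\gamma\,\gamma^{-1}\partial_j\gamma),\\
S^I{}_J&=-\frac1{2w}\,\partial^i\big(w\,\gamma^{IK}\partial_i\gamma_{KJ}\big).
\end{aligned}
\label{fib}
\ee

\section{The behavior of matter fields: finite level $k$}

Put $\epsilon=2/k$ and $u=1+\epsilon\tanh^2t$. The exact version of Eq.~(\ref{KL}) is \cite{dvv,sf}
\be
ds^2=-dt^2+a^2dx_1^2+dx_2^2+dx_3^2,\qquad a=\frac{\tanh t}{\sqrt u},\qquad e^{-\phi}=\sqrt u\,\cosh^2t .
\label{exact}
\ee
Up to constant rescalings this is the background of Ref.~\cite{ln}. Here $w=\sinh t\cosh t$, so that $\dot a/a=1/(wu)$ and $d^2\ln w/dt^2=-1/w^2$. Let us define
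\be
\sigma=\tfrac12\ln u,\qquad E=\frac{2\sqrt\epsilon}{u\cosh^2t}.
\label{sE}
\ee
In an orthonormal frame, Eq.~(\ref{fib}) gives $S_{22}=S_{33}=0$ and
\be
S_{00}=\frac{1-u^{-2}}{w^2}=\dot\sigma^2+\tfrac12E^2,\qquad
S_{11}=-\frac{\dot u}{wu^2}=-\tfrac12E^2 .
\label{SKL}
\ee

We first ask whether a tachyon can be the source. Allow it any potential, any kinetic coefficient $Z$ of either sign, and any dependence on the coordinates. By Eq.~(\ref{RE}) the Einstein equation requires
\be
S_{\mu\nu}-\chi\,g_{\mu\nu}=Z\,\partial_\mu{\cal T}\partial_\nu{\cal T}
\ee
for some function $\chi$. The right side has rank at most one. For $t>0$ the tensor $S^\mu{}_\nu$ has three distinct eigenvalues, $-S_{00}<S_{11}<0$, so the left side has rank at least two. There is no solution. Several homogeneous scalars do not help, because they give $S_{11}=S_{22}$.

This locates the difficulty in Ref.~\cite{ln}. The behavior $\dot{\cal T}^2\sim1/t^2$ was obtained from the two scalar equations, and the resulting matter tensor was not compared with the Einstein tensor of the metric.

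Eq.~(\ref{SKL}) suggests a scalar and an electric field instead. To see that they solve all their field equations, add a flat direction $z$ to the semiclassical solution (\ref{KL}) and replace $x_1$ by $x_1+\sqrt\epsilon\,z$. Then
\be
\tanh^2t\,(dx_1+\sqrt\epsilon\,dz)^2+dz^2=a^2dx_1^2+e^{2\sigma}(dz+A)^2,\qquad A=\sqrt\epsilon\,a^2dx_1 .
\label{KK}
\ee
Reduction along $z$ multiplies $e^{-\phi}$ by $e^\sigma=\sqrt u$, and so produces precisely Eq.~(\ref{exact}). Such twisted reductions are a standard way to generate gauge fields \cite{cc}, and are known in geometry as Cheeger deformations \cite{cheeger}. Here the twist reproduces the entire series in $1/k$.

Reduction along a Killing vector is consistent. The fields (\ref{exact}), (\ref{sE}) and (\ref{KK}) therefore solve the equations of the reduced action, which in the Einstein frame is
\be
\int d^4x\sqrt{-g^E}\left[R^E-\tfrac12(\nabla\phi)^2-(\nabla\sigma)^2-\tfrac14e^{2\sigma-\phi}F^2-4e^\phi\right],\qquad F=dA .
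\label{action}
\ee
The string frame orthonormal component of $e^\sigma F$ is $2\sqrt{\epsilon u}\,\dot a=E$. The energy density and pressures are thus
\be
\begin{aligned}
\rho&=e^\phi\left(\tfrac14\dot\phi^2+\tfrac12\dot\sigma^2+\tfrac14E^2+2\right),\\
p_1&=e^\phi\left(\tfrac14\dot\phi^2+\tfrac12\dot\sigma^2-\tfrac14E^2-2\right),\\
p_2=p_3&=e^\phi\left(\tfrac14\dot\phi^2+\tfrac12\dot\sigma^2+\tfrac14E^2-2\right).
\end{aligned}
\ee
We see that $\rho\ge|p_i|$ for each $i$. All of these quantities are bounded, and $\rho\to2+2/k$ as $t\to0$.

For the strong energy condition we insert $\dot\phi=-2\tanh t-\dot\sigma$ and $\dot\sigma=\epsilon\tanh t/(u\cosh^2t)$, and get
\be
\rho+p_1+p_2+p_3=\frac{e^\phi}{u^2\cosh^2t}\left[(\epsilon-2)(2+3\epsilon\tanh^2t)-3\epsilon^2\tanh^4t\right].
\ee
At $\epsilon=0$ this is the value found by Kounnas and L\"ust. For $\epsilon\le2$ it is negative at all $t>0$. For $\epsilon>2$ the bracket is a concave function of $\tanh^2t$ which starts positive and ends at $-4(1+\epsilon)$. We have shown the following.

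\medskip\noindent{\bf Result 1.} {\it For every finite $k>0$, the background (\ref{exact}) is an exact solution of the action (\ref{action}), and it solves no two derivative dilaton-tachyon Einstein equation. The null, weak and dominant energy conditions hold at all times. The strong energy condition fails at all $t>0$ if $k\ge1$. If $k<1$ it holds up to a finite time and fails afterwards.}

\section{The null energy condition: general coset $G/H$}

A general coset has no isometries, and its exact metric is complicated already in four dimensions \cite{bs1}. We can avoid the metric altogether by working with $\cL$. Following Ref.~\cite{be}, define
\be
\begin{aligned}
\Gamma(f,f')&=\tfrac12\left[\cL(ff')-f\cL f'-f'\cL f\right]=\nabla f\cdot\nabla f',\\
\Gamma_2(f)&=\tfrac12\cL\,\Gamma(f,f)-\Gamma(f,\cL f).
\end{aligned}
\ee
Commuting covariant derivatives in Eq.~(\ref{def}) gives the weighted Bochner formula, valid in any signature:
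\be
\Gamma_2(f)=\nabla_\mu\nabla_\nu f\,\nabla^\mu\nabla^\nu f+S(\nabla f,\nabla f).
\label{boch}
\ee

Now we compute the same quantity on the group. From Eqs.~(\ref{LL}) and (\ref{RR}),
\be
\Gamma(f,f')=M_L^{CD}L_Cf\,L_Df'=M_R^{AB}R_Af\,R_Bf' .
\label{two}
\ee
We write $\Gamma$ in terms of $L$ and $\cL$ in terms of $R$. Since the two sets of fields commute,
\[
\tfrac12\cL\,\Gamma(f,f)=M_R^{AB}M_L^{CD}(R_AL_Cf)(R_BL_Df)+M_L^{CD}L_Cf\,L_D(\cL f).
\]
The last term is $\Gamma(f,\cL f)$. Hence, exactly in the level,
\be
\Gamma_2(f)=M_R^{AB}M_L^{CD}\,W_{AC}W_{BD},\qquad W_{AC}\equiv R_AL_Cf .
\label{master}
\ee

Fix a point of spacetime and a vector $v$ there. In normal coordinates we can choose $f$ with $\nabla f=v$ and $\nabla\nabla f=0$ at that point. Comparing Eqs.~(\ref{boch}) and (\ref{master}), we obtain
\be
S(v,v)=M_R^{AB}M_L^{CD}\,W_{AC}W_{BD}.
\label{SW}
\ee
For this choice $\Gamma(f,f)$ is stationary at the point. Apply $R_A$ to the first expression in Eq.~(\ref{two}) and $L_C$ to the second. With $\ell_C=L_Cf$ and $r_A=R_Af$, we find
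\be
W_{AC}\,M_L^{CD}\ell_D=0,\qquad r_B\,M_R^{BA}\,W_{AC}=0 .
\label{trans}
\ee
In other words $W$ lies in $r^\perp\otimes\ell^\perp$, where the complements are taken with $M_R$ and $M_L$. Moreover
\be
M_L(\ell,\ell)=M_R(r,r)=g(v,v).
\ee

Suppose that $M_L$ and $M_R$ each have exactly one negative eigenvalue. Zero eigenvalues are allowed. Let $v$ be nonzero and null or timelike. Then $M_L\ell\neq0$, for otherwise Eq.~(\ref{two}) would make $v$ orthogonal to every gradient. Modulo the kernel of $M_L$, therefore, $\ell$ is a nonzero causal vector in a Minkowski space. It follows that $M_L$ is positive semidefinite on $\ell^\perp$. In the same way $M_R$ is positive semidefinite on $r^\perp$. The tensor product of two such forms is positive semidefinite, so the right side of Eq.~(\ref{SW}) is nonnegative.

\medskip\noindent{\bf Result 2.} {\it Consider any coset, with vector or asymmetric gauging, at any level for which $M_L$ and $M_R$ each have exactly one negative eigenvalue. Wherever the exact metric is Lorentzian, $S(v,v)\ge0$ for all causal $v$. In particular the NEC holds in the stronger form}
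\be
R^E(v,v)\ge\frac{(v\cdot\partial\phi)^2}{D-2}\qquad\hbox{\it for all null }v .
\ee

The hypothesis is easy to test. Suppose the two embeddings agree, or differ by a sign when $\fh$ is abelian. Then $M_L=M_R=M$. From Eq.~(\ref{shift}),
\be
\mu-\eta|_\fh=\beta,\qquad \beta(X,X)=\tfrac12\tr_{\fg/\fh}({\rm ad}X)^2 ,
\label{beta}
\ee
and $\beta$ does not depend on the level. If $\eta|_\fh$ is nondegenerate, $M$ has two blocks. One is the inverse of $\eta$ on the $\eta$-orthogonal complement of $\fh$, and the other is $(\eta|_\fh)^{-1}-\mu^{-1}$. For one dimensional $\fh$ the second block is the number
\be
\theta=\frac{\beta}{\mu(\mu-\beta)} .
\label{theta}
\ee
Result 2 applies when the complement is Lorentzian and $\theta\ge0$.

For the Kounnas-L\"ust model the generator is $\sigma_3$, with $\mu=-2k$ and $\beta=4$. Thus $\theta=1/[k(k+2)]>0$. The NEC of section 3 therefore extends behind the horizon, to the dual region, and to products with any number of flat directions or compact group manifolds. For the black hole $\theta=1/[k(k-2)]$, and the same statements hold for $k>2$.

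There is also a cosmological consequence. If $\Gamma(f,f)=-1$, then $f$ is proper time along a geodesic congruence. Eq.~(\ref{trans}) holds again, so under the hypothesis of Result 2 we have $\Gamma(f,\cL f)=-\Gamma_2(f)\le0$. But $\Gamma(f,\cL f)$ is the second proper time derivative of the logarithm of the comoving volume weighted by $e^{-\phi}$. This weighted volume can therefore never pass from contraction to expansion. The branch change of the pre-big bang scenario \cite{bm} is excluded in these models to all orders in $1/k$.

\section{Violation of the null energy condition: gauged rotations}

We now show that Result 2 is sharp for vector gauging. Write $\kappa=k\langle\ ,\ \rangle$ with a fixed invariant form, nondegenerate on $\fg$ and on $\fh$, and split $\fg=\fh\oplus\fm$ orthogonally. We call the coset Lorentzian reductive if $\fm$ has signature $(-,+,\dots,+)$ and $\fh$ acts on it faithfully and completely reducibly. Then $\fh\subset so(D-1,1)$.

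A Cartan subalgebra $\ft\subset\fh$ consists of commuting semisimple Lorentz generators. So each $\xi\in\ft$ rotates $m$ fixed orthogonal spacelike planes at rates $\alpha_1(\xi),\dots,\alpha_m(\xi)$, and boosts at most one Lorentzian plane at rate $\alpha_0(\xi)$. We set $\alpha_0=0$ if there is no boosted plane. On $\ft$, Eq.~(\ref{beta}) becomes
\be
\beta=\alpha_0^2-\sum_{j=1}^m\alpha_j^2,\qquad 2m\le D-1 .
\label{betat}
\ee

Suppose first that $\beta\ge0$ on all of $\fh$. Then $\fh$ contains no nonzero pure rotation. A semisimple factor would contain one, and so would an abelian $\fh$ of dimension two or more, in the kernel of $\alpha_0$. Hence $\dim\fh\le1$. For large $k$ the $\eta$-orthogonal complement of $\fh$ is close to $\fm$ and is Lorentzian, and Eq.~(\ref{theta}) gives $\theta\ge0$. The NEC follows from Result 2.

Suppose instead that $\beta$ is negative somewhere. Regular elements are dense, so we can choose $\ft$ on which $\beta$ takes a negative value. In particular $m\ge1$. We will find a violation by magnifying the geometry near a fixed point of $\ft$.

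Split $\fh=\ft\oplus\fn$ orthogonally, and choose $h_0\in\exp\ft$ such that $1-{\rm Ad}\,h_0^{-1}$ is invertible on $\fn$. With $\delta=k^{-1/2}$, consider the slice
\be
g=h_0\exp(\delta\,y+\delta^2x),\qquad y\in\fm,\quad x\in\ft .
\ee
For bounded $x,y$ and small $\delta$, the gauge directions in $\fn$ are transverse to the slice. Those in $\ft$ fix $x$ and act linearly on $y$. Gauge invariant functions are therefore, locally, the functions $f(x,y)$ invariant under this linear action.

Define a linear form $\hat\ell$ on $\fg$ by $\hat\ell(X)=\delta L_Xf$ for $X\in\fm$ and $\hat\ell(X)=\delta^2L_Xf$ for $X\in\fh$. We use $e^{-Y}de^Y=dY-\frac12[Y,dY]+\cdots$ for the derivatives along the slice, and gauge invariance for the remaining directions. This gives
\be
\begin{aligned}
X\cdot\partial_yf&=\hat\ell(X)-\tfrac12\hat\ell([y,X]_\fh)+O(\delta), && X\in\fm,\\
X\cdot\partial_xf&=\hat\ell(X)+O(\delta), && X\in\ft,\\
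0&=\hat\ell\big((1-{\rm Ad}\,h_0^{-1})X\big)+O(\delta), && X\in\fn .
\end{aligned}
\label{sys}
\ee
The remainders are linear in $\hat\ell$, with coefficients analytic in $(\delta,x,y)$. At $\delta=0$ this linear system is invertible. If $P\in\fm$ and $\xi\in\ft$ denote the gradients of $f$ in $y$ and $x$, its solution is
\[
\hat\ell=\left\langle P+\tfrac12[\xi,y]+\xi,\ \cdot\ \right\rangle .
\]

Next we expand $M$ using Eq.~(\ref{shift}). Its leading term is $\delta^2$ times the inverse form on $\fm$. The next term is of order $\delta^4$, and its $\fh$ block is $\beta$ with raised indices. The other blocks of that term contribute $O(\delta)$ when expressed through $\hat\ell$. Finally $\langle P,[\xi,y]\rangle=0$, by invariance under $\ft$. Hence
\be
\Gamma(f,f)=\langle P,P\rangle+\tfrac14\langle[\xi,y],[\xi,y]\rangle+\beta(\xi,\xi)+O(\delta).
\label{limit}
\ee
The Haar form contracted with the gauge directions in $\fn$ becomes, after a constant rescaling, $(1+O(\delta))\,dx\,dy$. All the coefficients are analytic. So the exact metric and dilaton converge with all their derivatives, on compact sets where $\ft$ acts locally freely and the limit (\ref{limit}) is nondegenerate. Note that the quantum correction $\beta$ survives in this limit.

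Introduce radii $\varrho_j$ and angles in the rotated planes. In the boosted plane use Milne time $\tau$ and rapidity; if there is no such plane, let $\tau$ be Minkowski time. Let $n$ be the total number of these planes and let $d=\dim\ft$. The limit has the form required for Eq.~(\ref{fib}). Its base coordinates are $\tau$, the $\varrho_j$ and the remaining flat directions. The inverse fiber metric has two blocks. The block for $x$ is
\be
\tfrac14\Big(\tau^2\alpha_0^2+\sum_j\varrho_j^2\alpha_j^2\Big)+\beta .
\ee
The block for the $n-d$ invariant combinations of the angles and rapidity is positive, and homogeneous of degree $-2$ in $(\tau,\varrho_j)$. The density $w$ is $\prod_j\varrho_j$, times $\tau$ if there is a boosted plane.

Consider the null line $\tau=\lambda$, $\varrho_j=\lambda/\sqrt m$ in the base, with tangent $v=d/d\lambda$. Along it $w\propto\lambda^n$, and the $x$ block is $\lambda^2C+\beta$. Here $C$ is positive definite because $\ft$ acts faithfully. Let $b_1\le\dots\le b_d$ be the eigenvalues of $\beta$ relative to $C$. By our choice of $\ft$ we have $b_1=-\lambda_*^2<0$, and the metric is Lorentzian for $\lambda>\lambda_*$. In a constant basis the fiber metric along the line is diagonal, with entries $1/(\lambda^2+b_i)$ and $n-d$ entries $\lambda^2$. Eqs.~(\ref{NEC}) and (\ref{fib}) give
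\be
R^E(v,v)=\frac d{\lambda^2}-\sum_{i=1}^d\frac{\lambda^2}{(\lambda^2+b_i)^2}
+\frac1{D-2}\left(\frac d\lambda+\sum_{i=1}^d\frac{\lambda}{\lambda^2+b_i}\right)^2 .
\ee
Let $\nu$ be the multiplicity of $b_1$. As $\lambda$ decreases to $\lambda_*$,
\be
R^E(v,v)=-\frac{\nu}{4(\lambda-\lambda_*)^2}\left(1-\frac{\nu}{D-2}\right)+O\Big(\frac1{\lambda-\lambda_*}\Big).
\ee
By Eq.~(\ref{betat}) we have $\nu\le m\le(D-1)/2$. This is less than $D-2$ when $D\ge4$, so $R^E(v,v)$ is negative for $\lambda$ close to $\lambda_*$.

When $D=3$ there is one rotated plane and no boosted plane. The limit is
\[
ds^2=-d\tau^2+d\varrho^2+\frac{dx^2}{\varrho^2-4},\qquad w=\varrho .
\]
The null vector $v=\partial_\tau+\sqrt{\varrho^2-4}\,\partial_x$ has $v\cdot\partial\phi=0$. Eq.~(\ref{fib}) gives $R^E(v,v)=-8/(\varrho^2-4)^2$, which is negative for all $\varrho>2$.

In either case, fix one Lorentzian point of the limit at which $R^E(v,v)<0$. By smooth convergence, for all sufficiently large $k$ the exact metric is Lorentzian at that point and has a null vector near $v$ with the same strict inequality. This completes the classification.

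\medskip\noindent{\bf Result 3.} {\it For every vector gauged Lorentzian reductive coset with $D\ge3$ there is a $k_0$ with the following property. For each finite $k>k_0$, the NEC holds throughout the Lorentzian part of the exact background if and only if either $\fh=0$, or $\fh$ is one dimensional and its generator satisfies}
\be
\alpha_0^2\ \ge\ \alpha_1^2+\dots+\alpha_m^2 .
\ee

In particular, every such coset with $\dim H\ge2$ violates the NEC at large finite level. This includes $SO(D-1,2)/SO(D-1,1)$ and $SO(D,1)/SO(D-1,1)$ for all $D\ge3$, although their semiclassical backgrounds obey it.

\section{Nappi and Witten model: finite level $k$}

The last argument needed large $k$, and it concerned a region of string size. The asymmetrically gauged model $[SL(2,R)\times SU(2)]/[{\bf R}\times U(1)]$ of Ref.~\cite{nw} can be treated without either restriction. Its levels are $k+4$ and $k$, so that the central charge is four, and it depends on an angle $|\alpha|<\pi/2$. Put
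\[
c=\frac{1+\sin\alpha}{1-\sin\alpha},\qquad q=1+\frac4k,\qquad b=\frac2k\Big(1-\frac1c\Big).
\]
The exact background is given in Eqs.~(19)--(22) of Bars and Sfetsos \cite{bs2}. We set their coordinate $r$ equal to $\sin^2\psi$ and drop the overall factor $2(k+2)$. It becomes
\be
-d\psi^2+ds^2+\frac{dx_1^2}{U}+\frac{dx_2^2}{V},\qquad w=\sin2\psi\,\sin2s,
\ee
where $0<\psi,s<\pi/2$ and
\be
U=\tan^2s+\frac qc\tan^2\psi-b,\qquad V=\cot^2s+qc\cot^2\psi+bc .
\ee
The big bang is at $\psi=0$ and the big crunch is at $\psi=\pi/2$.

Let $c\ge1$, so that $b\ge0$. Fix $s$ with $z\equiv\tan^2s>b$. For small $\psi$ the metric is then Lorentzian, and $v=\partial_\psi+\sqrt U\partial_1$ is null. We have
\begin{align*}
\ln U&=\ln(z-b)+\frac{q\,\psi^2}{c(z-b)}+O(\psi^4),\\
\ln V&=\ln\frac{qc}{\psi^2}+\Big(\frac1{qcz}+\frac bq-\frac23\Big)\psi^2+O(\psi^4),\\
-\partial_\psi^2\ln w&=\frac1{\psi^2}+\frac43+O(\psi^2).
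\end{align*}
On functions of $s$, the operator $w^{-1}\partial_s\,w\,\partial_s$ equals $4(1+z)^2\partial_z\,z\,\partial_z$. As $\psi\to0$, Eq.~(\ref{fib}) therefore gives
\be
S_{\psi\psi}\to\frac2{qcz}+\frac{2b}q,\qquad
S^1{}_1\to-\frac{2q}{c(z-b)}-\frac{2b(1+z)^2}{(z-b)^2},
\ee
while $\partial_\psi\phi\to0$. Adding these, we get
\be
\lim_{\psi\to0}R^E(v,v)=-\frac2c\left[\frac q{z-b}-\frac1{qz}\right]-2b\left[\frac{(1+z)^2}{(z-b)^2}-\frac1q\right].
\ee
At $k=\infty$ we have $q=1$ and $b=0$, and the limit vanishes. At finite $k$ we have $q>1$, and both brackets are strictly positive. So $R^E(v,v)<0$ for small $\psi>0$.

The case $c\le1$ follows from the substitution $(\psi,s,c)\to(\pi/2-\psi,\,\pi/2-s,\,1/c)$, which exchanges $U$ and $V$.

\medskip\noindent{\bf Result 4.} {\it The exact Nappi-Witten universe violates the NEC at every finite level and every angle. There is a violation just after the big bang if $\alpha\ge0$, and just before the big crunch if $\alpha\le0$.}

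\medskip
At fixed $s$ with $z>b$, the surface $\psi=0$ is locally a regular horizon, with curvature of order $1/k$ in string units. For large $k$ this violation therefore occurs in a weakly curved region.

\section{Conclusion}

We have studied the energy conditions of gauged WZW backgrounds without expanding in $\alpha'$. The finite level corrections of the Kounnas-L\"ust universe are exactly equivalent to a massless scalar and an electric field, both of positive energy. They cannot be attributed to a tachyon, and they supply no matter of the kind needed for wormholes. The identity (\ref{SW}) extends the NEC to every coset for which $M_L$ and $M_R$ have a single negative direction. Among vector gauged reductive cosets at large level, these are the only ones that obey it. The early time violation sought in Ref.~\cite{ln} does occur in the Nappi-Witten universe.

These statements concern the metric and dilaton of Eq.~(\ref{def}), which are the ones seen by a tachyon probe. Field redefinitions can move $\alpha'$ corrections from the background into the equations for the probes \cite{ts2}, so the NEC beyond leading order depends on this choice. A violation does not by itself show an instability. We have also not addressed unitarity at negative level. For type II cosets the exact background has the one loop form \cite{bs1}, and the violations found here are absent.

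It remains open to extend the classification to small levels and to all asymmetric gaugings. Result 2 holds in both settings, but its converse was obtained from the fixed points of the vector action.

\end{document}
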